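# Controlling crackling dynamics with an arbitrarily small dose of excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far local weakening can reduce the avalanches of a crack front driven slowly through a heterogeneous solid. Simulations by Barés and Bonamy achieved a fivefold reduction of the size cutoff. We prove that any dose of weakening per unit area, however small, can keep the cutoff below a constant that depends on neither the front length nor the loading stiffness. Triggered avalanches are included in this bound. The protocol visits the front in random order and monitors only the total load. For the trap version of the model we also prove a lower bound, valid even for controllers that know all local stresses. It shows that the reduction factor is unbounded and that the cutoff must diverge when dose and stiffness both vanish.

---

A slowly loaded crack in a disordered solid advances by avalanches whose sizes span many decades [1,2]. The largest ones do most of the damage, so it is natural to try to replace them by smaller ones. Simulated sandpiles have been controlled by triggering nearly unstable sites or by choosing where grains fall [3,4]. Recently, grain-removal policies that optimally balance mean avalanche size against cost were found rigorously on some graphs [5]. In rock experiments, servo-control of the acoustic emission rate suppresses extreme events [6].

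For the long-range elastic line, Barés and Bonamy [7] periodically weakened small patches touching the front. Random locations worked as well as the most loaded one. At the optimal injected power, the cutoff $S_{\max}=\langle S^2\rangle/\langle S\rangle$ of the non-triggered avalanches fell by a factor of about five, and stronger excitation raised it again. This leaves open whether the gain is intrinsically limited, and whether a minimum amount of weakening is needed.

In this letter, we show that the answer to both questions is no. We weaken the material so that it presents a faint toughness gradient travelling with the front. As in gradient percolation [8], this confines the front. The cost of confinement is set by the fluctuations of the pinning force, and these vanish at large scales. All results are analytical.

***Model and triggering method –*** The front has position $u_z$ in each of $N$ columns arranged on a ring, with distance $|z-j|$. As in Ref. [7], the force on column $z$ is

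$$
\Phi_z=F+(Lu)_z+\eta(z,u_z)+h(z,u_z),\qquad F=ct-k\bar u,\qquad (Lu)_z=\frac1\pi\sum_{d\ne0}\frac{u_{z+d}-u_z}{d^2}. \tag{1}
$$

Here $F$ is the load, $k>0$ the unloading stiffness, $\eta$ the disorder and $h\ge0$ the weakening. We also write $(Lu)_z=\sum_jJ_{zj}(u_j-u_z)$, where $0\le J_{zj}\le C/|z-j|^2$ and $\sum_jJ_{zj}\le\pi/3$. Driving is quasi-static: the drive and the excitations pause while the front moves. We treat two versions together.

* *Continuous version.* All positions are allowed, $\eta$ is locally Lipschitz in the propagation coordinate $x$, and $\dot u_z=\max(\Phi_z,0)$.
* *Trap version.* The allowed positions are traps with independent spacings, uniform on $[\frac12,1]$, and independent, identically distributed values of $\eta$. All columns with $\Phi_z>0$ jump simultaneously to their next trap. The segment from a trap to the next is a *cell*.

The columns are independent and identically distributed, their law is invariant under all translations in $x$, and $|\eta|\le\sigma$. We assume exponential mixing: given a column below height $y$, its law above $y+g$ is within $Ce^{-g/C}$ of the unconditional law in total variation. This holds for finite-range disorder and, by Doeblin's theorem, for the traps. Constants $C,K,c_0$ depend only on the disorder law, and $C$ may change from line to line.

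The size $S$ of an avalanche is the area it sweeps. We define $S_{\max}$ as the mean sum of $S^2$ divided by the mean swept area, in the steady state. In the trap version this is $\langle S^2\rangle/\langle S\rangle$. In the continuous version the front also slides smoothly, and our bounds hold even if all motion between two excitations is counted as one event. The *dose* is the integral of $h$ over the swept material, per unit area. For traps, each cell contributes its value of $h$ times its length.

The protocol has two parameters, an intensity $\mu$ and a set load $f$. The controller draws independent phases $\vartheta_z$, uniform on $[0,1)$. It keeps a marker $W$, initially behind the front, and imposes on the unbroken material

$$
h(z,x)=\mu\,(W_z-x)_+,\qquad W_z=\vartheta_z+\lfloor W-\vartheta_z\rfloor . \tag{2}
$$

Initially $F\le f$. *Whenever the front is at rest with $F=f$, the controller advances $W$ until one $W_z$ jumps.* Each excitation thus weakens one segment of one column, by at most $\mu$. The columns are visited cyclically in a random order. Neither the disorder nor the local stress is measured.

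***Effect of the excitations –*** Our main result holds in both versions.

**Theorem 1.** *There are constants $C_1,C_2$ with the following property. Let $0<\varepsilon\le1/C_1$, $0<\kappa<1$, $\mu=e^{-C_1/\varepsilon^3}$ and $N\ge10/\mu$. There is an interval of set loads, of length at least $\varepsilon/C_2$, on which the dose is at most $\varepsilon$. For all $f$ in this interval except a fraction $\kappa$, and for every $k>0$,*

$$
S_{\max}\le\kappa^{-16}\,e^{C_2/\varepsilon^3}. \tag{3}
$$

*For the same $f$ and any $0<\alpha\le\frac18$, the fraction of the area swept by avalanches larger than $s$ is at most $C(\varepsilon,\kappa,\alpha)\,s^{-2+4\alpha}$, uniformly in $N$ and $k$.*

The second result limits what any controller can do.

**Theorem 2.** *In the trap version, let $\eta$ have a density bounded by $\rho$. Consider a controller that adds nonnegative amounts to $h$ and may know everything except the values of $\eta$ in unbroken cells. In any steady regime with mean speed $c/k$ and dose $\varepsilon\ge0$,*

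$$
S_{\max}\ge\langle S\rangle\ge[8\rho(k+2\varepsilon)]^{-1/2}. \tag{4}
$$

Setting $\varepsilon=0$ in Eq. (4) bounds the uncontrolled cutoff from below. At any fixed positive dose, the protocol therefore reduces $S_{\max}$ by a factor that grows at least like $k^{-1/2}$ as $k\to0$.

***Role of the load –*** We first remove $k$ from the problem. Fix a load $f_z$, possibly dependent on the column, and call a configuration of allowed positions *stable* if all $\Phi_z\le0$. We use three facts.

*(a) No passing* [9]. Since $J\ge0$, the minimum of two stable configurations is stable. Stable configurations form a closed set. They are bounded below, because at the lowest column $Lu\ge0$, which forces $h\le\sigma-f_z$. So if one exists, there is a least one, $U$. It increases with the loads and with $h$. A front starting below $U$ cannot overtake it while its load stays at or below $f$.

The same holds on a set $B$ of columns with the exterior frozen, and the least stable configuration on $B$ increases with the force exerted by the exterior. The restriction of $U$ to $B$ is the least stable configuration for its own exterior, since lowering it would keep the exterior stable.

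*(b) Tilt symmetry* [10]. Let $U[w,f]$ be the least stable configuration when column $z$ has its own marker $w_z$ in place of $W$. Translating the disorder and phase of each column by a deterministic amount $\varphi_z$ preserves their law. Hence

$$
U[w+\varphi,\,f-L\varphi]\ \overset{\rm law}{=}\ U[w,f]+\varphi. \tag{5}
$$

*(c) Smooth profiles.* If $\varphi$ has amplitude $a$ and second derivative at most $Ca/R^2$, then $|L\varphi|\le C\sum_{d\ge1}a\min(d^{-2},R^{-2})\le Ca/R$.

Under the protocol, $F$ never exceeds $f$. Lemma 2 below shows that $U[W,f]$ exists, and after a finite transient it lies ahead of the initial front. From then on, the front never overtakes it, and at each firing the front is stable at load $f$. At each firing the front therefore equals $U[W,f]$, *whatever the value of $k$*.

After a translation and a rotation, a typical excitation takes $W_0$ from $-1$ to $0$, while the other $W_z$ are independent and uniform on $(-1,0]$. Let $U^{\rm bef}\le U^{\rm aft}$ be the least stable configurations before and after it, and put

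$$
D_j=U_j^{\rm aft}-U_j^{\rm bef},\qquad Z=\sum_jD_j .
$$

A unit advance of $W$ comprises $N$ excitations and, by Eq. (5), sweeps a mean area $N$. Thus $\mathbb EZ=1$. The avalanches between two firings have total size at most $Z$. Therefore $S_{\max}\le\mathbb EZ^2$, and the area fraction in avalanches larger than $s$ is at most $\mathbb E[Z;Z>s]$.

***Role of the excitation intensity –*** Consider an auxiliary front in which $h$ is replaced by the two-sided spring force $-\mu x$, with $\mu\le\frac12$. This is the usual confined interface [11]. Let $Y[f]$ be its least stable configuration.

For uniform $f$, we have $|\mu Y_z[f]-f|\le C$. The lower bound follows from the lowest column. The upper bound holds because any configuration within $[y,y+1]$ is stable when $\mu y=f+\sigma+\pi/3$.

Tilt symmetry now reads

$$
Y[f+g]\overset{\rm law}{=}Y[f]+Gg,\qquad G=(\mu-L)^{-1}, \tag{6}
$$

with $0\le G_{0j}\le G_{00}$ and $\sum_jG_{0j}=1/\mu$. Choose the uniform load $f_*$ for which $Y=Y[f_*]$ has zero mean. Then $|f_*|\le C$ and $|Y|\le C/\mu$.

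We also have $|LY|\le C$. Stability gives the upper bound. For the lower bound, move one column back to an allowed position at a distance between 1 and 2. By minimality, that column must become unstable.

The fluctuation of the pinning force is measured by $\delta=\mu\,\mathbb E|Y_0|$.

**Lemma 1.** *Let $N\ge1/\mu$. Then $\delta\le C/\log(1/\mu)$. For any arc $I$ of length at most $A/\mu$, with $A\ge1$,*

$$
\mu\,\mathbb E\max_{z\in I}|Y_z|\le C\sqrt{A\delta}. \tag{7}
$$

*Proof.* We use the influence inequality of Bourgain *et al.* [12], in the form proved in Ref. [13]. For an event of probability $P\in(0,1)$ depending on finitely many independent, identically distributed variables,

$$
\sum_j\mathcal I_j\ge c_0\,P(1-P)\log\big(1/\max_j\mathcal I_j\big). \tag{8}
$$

Here $\mathcal I_j$ is the probability that the event has conditional probability strictly between 0 and 1, given all variables but the $j$th. Using such inequalities to gain a logarithm in a fluctuation bound follows Ref. [14].

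Our variables are the columns, and the event is $\{Y_0>y\}$. Let $Y'$ be the front obtained after replacing column $j$ by any other realization. Put $a=2\sigma+\pi/3+1$, and let $e_j$ be the indicator of column $j$. Then

$$
Y[f_*-ae_j]\le Y'\le Y[f_*+ae_j].
$$

To see this, start from $Y[f_*+ae_j]$ and move column $j$ back, by at most 1, to a position allowed in the new realization. The other forces decrease, and removing the extra load $a$ makes column $j$ stable. This proves the right inequality. Exchanging the two realizations proves the left one.

By Eq. (6), it follows that

$$
\mathcal I_j\le\iota_j(y):=\mathbb P\big(y-aG_{0j}<Y_0\le y+aG_{0j}\big)\le\iota_0(y),\qquad\int\iota_j\,dy=2aG_{0j}.
$$

The eigenvalues of $-L$ are $\omega(q)=|q|-q^2/2\pi\ge|q|/2$ for $|q|\le\pi$. Hence $G_{00}\le1/(N\mu)+C\log(1/\mu)\le C\log(1/\mu)$.

The set of $y$ where $\iota_0>\sqrt\mu$ has length at most $2aG_{00}/\sqrt\mu$. Applying Eq. (8) outside this set gives

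$$
\mathbb E|Y_0|\le2\int P(1-P)\,dy\le\frac{C\log(1/\mu)}{\sqrt\mu}+\frac{C}{\mu\log(1/\mu)} .
$$

The first inequality compares the centered variable $Y_0$ with an independent copy. This proves the bound on $\delta$.

For Eq. (7), let $p_t=e^{tL}$ be the kernel of the random walk with jump rates $J$. For $t\le N$, its entries are at most $N^{-1}\sum_qe^{-t\omega(q)}\le C/t$. The walk travels farther than $\Delta=A/\mu$ with probability at most $Ct/\Delta$. Indeed, jumps longer than $\Delta$ have rate at most $C/\Delta$, and the shorter ones have variance at most $Ct\Delta$.

Since $|Y-p_tY|\le t\max|LY|\le Ct$ and $|Y|\le C/\mu$,

$$
\max_I|Y|\le Ct+\frac Ct\sum_{{\rm dist}(j,I)\le\Delta}|Y_j| .
$$

Take expectations and choose $\mu t=\sqrt{A\delta}$. If $A\delta>1$, Eq. (7) already follows from $|Y|\le C/\mu$. ∎

***Role of the set load –*** The controller cannot toughen the material, so the disorder alone must stop the front from running ahead of the marker. We show that it does so when $f$ is slightly below $f_*$.

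**Lemma 2.** *There are constants $K,c_0$ with the following property. Suppose that $\gamma\le\frac12$, $N\ge10/\mu$ and*

$$
\delta\le c_0\gamma^3,\qquad\mu\le c_0\gamma^3 . \tag{9}
$$

*If $f\le f_*-K\gamma$ and all $W_z\le0$, then $U$ exists almost surely, and for $y\ge0$,*

$$
\mathbb P(U_z>y)\le Ce^{-\mu y}. \tag{10}
$$

*Proof.* We build local barriers and glue them. The percolation step adapts the path counting of Dondl, Scheutzow and Throm [15]. Finite-size criteria for depinning appear in Ref. [16].

*Local barriers.* Put $\ell=\lceil1/\mu\rceil$ and $b=2\gamma/\mu$. Cut the ring into arcs $I_i$ with lengths in $[\ell,2\ell)$, and let $I_i^+$ be $I_i$ together with its two neighbors. For $n\ge1$, call $(i,n)$ *open* if there is a function $V$ such that:

* $nb\le V\le(n+3)b$ everywhere, $V\le(n+1)b$ on $I_i$, and $V=(n+3)b$ outside $I_i^+$;
* wherever $V_z<(n+3)b$, the position $V_z$ is allowed and $f_*-K_1\gamma+(LV)_z+\eta(z,V_z)\le0$.

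The constant $K_1$ is fixed below. This event depends only on the columns of $I_i^+$, between heights $nb$ and $(n+3)b$.

Choose a smooth $\varphi$ that rises from $(n+\frac12)b$ on $I_i$ to $(n+\frac72)b$ outside $I_i^+$. By (c), $|L\varphi|\le C\gamma$. The front $\tilde Y=Y[f_*+\mu\varphi-L\varphi]$ has the law of $Y+\varphi$. By Eq. (7), except with probability $p\le C\sqrt{\delta/\gamma^3}$, we have $|\tilde Y-\varphi|\le b/2$ at all columns within distance $\ell/\gamma$ of $I_i^+$.

On this event, set $V=\min(\tilde Y,(n+3)b)$ on $I_i^+$ and $V=(n+3)b$ elsewhere. The first condition holds. Moreover, $V\le\tilde Y$ within distance $\ell/\gamma$ of $I_i^+$, and $V-\tilde Y\le C/\mu$ beyond. Wherever $V_z<(n+3)b$, we thus have $V_z=\tilde Y_z$ and $(LV)_z\le(L\tilde Y)_z+C\gamma$. Stability of $\tilde Y$ now gives the second condition for a suitable $K_1$. So $(i,n)$ is closed with probability at most $p$.

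*Percolation.* From any $m$ distinct pairs $(i,n)$ we can select at least $m/35$ such that any two differ by at least 3 in arc index or by at least 4 in level. Examine these in order of increasing level. Each depends on at most $6\ell$ columns, and earlier ones involve those columns only below height $(n-1)b$. By mixing, each is closed with conditional probability at most $p'=p+6\ell Ce^{-b/C}$. All $m$ pairs are therefore closed with probability at most $q^m$, where $q=p'^{1/35}$. By Eq. (9), $q$ is as small as we wish if $c_0$ is small.

Consider paths that start at level 0 and stay at nonnegative levels. A step either goes up one level to a closed pair in the same arc, or moves $d\ge1$ arcs sideways and $\lceil\sqrt d\,\rceil$ levels down. Let $\Lambda_i$ be one plus the highest level reachable in arc $i$. When it is finite, $(i,\Lambda_i)$ is open. Also $\Lambda_{i'}\le\Lambda_i+\lceil\sqrt d\,\rceil$ for arcs at distance $d$.

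A self-avoiding path ending at level $n$ has $m=n+\sum\lceil\sqrt d\,\rceil$ upward steps. Write $q^m=q^{n/2}q^{m/2}\prod q^{\lceil\sqrt d\rceil/2}$ and sum over paths backward from the endpoint. For small $q$,

$$
\mathbb P\big((i,n)\text{ reachable}\big)\le q^{n/2}\sum_{l\ge0}\Big(\sqrt q+2\sum_{d\ge1}q^{\sqrt d/2}\Big)^{l}\le2e^{-n}.
$$

Hence $\mathbb P(\Lambda_i>n)\le4e^{-n}$.

*Gluing.* Let $V^i$ be the barrier of $(i,\Lambda_i)$. Define $V^*_z$ as the minimum of $V^i_z$ over those $i$ for which $V^i_z<(\Lambda_i+3)b$. Then $0<V^*\le(\Lambda_i+1)b$ on $I_i$.

Suppose the minimum at $z$ is attained by $i$, so that $z\in I_i^+$. At columns $j$ where $V^i$ is below its ceiling, $V^*_j\le V^i_j$. At any other column $j$, lying in an arc at distance $d$ from $I_i$,

$$
V^*_j-V^i_j\le(\lceil\sqrt d\,\rceil-2)\,b .
$$

This is positive only if $d\ge5$, and then $|z-j|\ge(d-2)\ell$. Consequently

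$$
(LV^*)_z-(LV^i)_z\le C\frac b\ell\sum_{d\ge5}d^{-3/2}\le C\gamma .
$$

Since $V^*>0$, we have $h=0$ on $V^*$. Thus $V^*$ is stable for $f\le f_*-K\gamma$ with a suitable $K$. It follows that $U\le V^*$, and Eq. (10) follows because $b\le1/\mu$. ∎

We now fix the parameters. Put $\gamma=\varepsilon/(K+5)$. By Lemma 1, Eq. (9) holds for $\mu=e^{-C_1/\varepsilon^3}$ if $C_1$ is large. The interval in Theorem 1 is

$$
f_*-(K+2)\gamma\le f\le f_*-(K+1)\gamma. \tag{11}
$$

For loads within $\gamma$ of this interval and all $W_z\in[-1,0]$, Eq. (10) applies. The lowest-column argument in (a) also gives

$$
U\ge-C/\mu. \tag{12}
$$

To bound the dose, note that $h\ge\mu(-1-x)$ before a typical excitation. Hence $U^{\rm bef}\ge Y[f-\mu]$, and the latter has the law of $Y-(f_*-f+\mu)/\mu$. The excitation adds at most $\mu$ over a length at most $(-U_0^{\rm bef})_++1$. There is one excitation per unit area, so

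$$
\text{dose}\le\delta+(f_*-f)+2\mu\le(K+5)\gamma=\varepsilon .
$$

***Size of the remaining avalanches –*** Confinement alone does not bound avalanche sizes, since the whole front could still advance by a small amount at once. Tilt symmetry excludes this.

The function $M(f)=\mathbb EU_0[0,f]$ is nondecreasing. By Eqs. (10) and (12), it varies by at most $C/\mu$ over the loads within $\gamma$ of interval (11). Apply the Hardy–Littlewood weak maximal inequality to the measure $dM$ restricted to those loads. For all $f$ in the interval except a fraction $\kappa$,

$$
M(f+t)-M(f-t)\le\chi t\quad(0<t\le\gamma),\qquad\chi=\frac{C}{\kappa\gamma\mu}. \tag{13}
$$

Fix such an $f$. Split $Z$ into $Z_{\rm near}=\sum_{|j|\le R}D_j$ and $Z_{\rm far}=Z-Z_{\rm near}$.

**Lemma 3.** *For $R\ge1$, $\mathbb EZ_{\rm far}\le C\chi/R$.*

*Proof.* We may assume $R<N/2$. Choose a smooth $0\le\varphi\le1$ with $\varphi_0=0$, $\varphi_j=1$ for $|j|>R$, and $|L\varphi|\le\beta=C/R$. For small $t>0$,

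$$
U[t\varphi,f]\le U[t\varphi,\,f+t\beta-tL\varphi]\overset{\rm law}{=}U[0,f+t\beta]+t\varphi .
$$

Thus the nonnegative difference $U_0[t\varphi,f]-U_0[0,f]$ has mean at most $\chi\beta t$.

Now let the uniform marker move from $0$ to $t$. Column $j$ is excited with probability $t$. If $|j|>R$ and no other column is excited, the difference above equals the displacement of column 0 caused by that excitation. These events are disjoint for different $j$.

Given that $j$ is excited, it is the only such column whenever no other phase lies within $t$ of its own. The latter event increases to one of full probability as $t\to0$. By monotone convergence, the mean difference is at least $t\,[\sum_{|j|>R}\mathbb ED_{-j}-o(1)]$. Divide by $t$ and let $t\to0$. ∎

**Lemma 4.** *Let $0<\alpha\le\frac18$ and $R=s^{2-4\alpha}$. There is a constant $C_\alpha$ such that, for $s\ge s_0=(C_\alpha\chi)^{2/\alpha}$,*

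$$
\mathbb E[Z_{\rm near};\,Z_{\rm near}>s/2]\le1/R .
$$

*Proof.* Put $H=s^\alpha$ and $r=\lfloor s^{1-2\alpha}\rfloor$. The condition on $s$ gives $\mu H\ge s^{\alpha/2}$. In particular, $H$ exceeds the lag $C/\mu$ in Eq. (12).

Suppose first that $N\ge4r$. Cut the ring into arcs $I$ with lengths in $[r,2r)$. The *box* $B$ of an arc is the arc together with its two neighbors. Keep the arcs that meet $\{|j|\le R\}$, of which there are at most $CR/r$.

Let $\Omega$ be the event that, for every $z$ in their boxes,

$$
U^{\rm aft}_z\le H,\qquad\sum_jJ_{zj}(U^{\rm aft}_j-H)_+\le1/r .
$$

By Eq. (10) and Markov's inequality, $\mathbb P(\Omega^c)\le CRr\mu^{-1}e^{-\mu H}$. On $\Omega$, we have $D_j\le2H$ in all these arcs. The three arcs whose boxes contain column 0 thus contribute at most $12rH$.

For any other box, define two least stable configurations on $B$, both with the actual markers:

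* $V^+$ has its exterior frozen at $H$ and load $f+1/r$;
* $V^-$ has its exterior frozen at $-H$ and load $f$.

They depend only on the disorder and phases in $B$, and these phases have their ordinary uniform law. The lowest-column argument gives $V^-\ge-H$. On $\Omega$, fact (a) gives $V^-\le U^{\rm bef}\le U^{\rm aft}\le V^+$ in $B$. The arc then contributes at most

$$
X_B=\sum_{j\in I}\min(V^+_j-V^-_j,\,2H)\in[0,4rH].
$$

To estimate $\mathbb EX_B$, choose a smooth $\varphi$ rising from $0$ on $I$ to $2H$ outside $B$. By (c), $|L\varphi|+1/r\le\beta=CH/r$, and $\beta\le\gamma$ for $s\ge s_0$. Define, with uniform phases in all columns,

$$
\tilde U^\pm=U[\pm\varphi,\ f\pm\beta\mp L\varphi]\overset{\rm law}{=}U[0,f\pm\beta]\pm\varphi .
$$

By Eq. (12), $\tilde U^+\ge H$ outside $B$. Its markers and loads are at least those of $V^+$. Hence $V^+\le\tilde U^+$, and $\mathbb EV_j^+\le M(f+\beta)$ for $j\in I$.

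The load of $\tilde U^-$ is at most $f-1/r$, and its markers are at most those of $V^-$. Hence $\tilde U^-\le V^-$ on $B$, provided that

$$
\sum_{j\notin B}J_{zj}(\tilde U^-_j+H)_+\le1/r\quad\text{for all }z\in B .
$$

By Eq. (10), this fails with probability at most $Cr^2\mu^{-1}e^{-\mu H}$. On the failure event we use $V^-\ge-H$ and the Cauchy–Schwarz inequality, noting that $\tilde U^-_j+H$ has root mean square at most $CH$ for $j\in I$. This gives $\mathbb EV_j^-\ge M(f-\beta)-1/r$.

Equation (13) now yields $\mathbb EX_B\le2r(\chi\beta+1/r)\le C\chi H$. The sum of these means is at most

$$
C\chi HR/r\le C\chi s^{1-\alpha}\le s/80 .
$$

Each box meets at most four others. The boxes can therefore be split into five classes of disjoint boxes, and within each class the $X_B$ are independent. Since $e^x\le1+2x$ on $[0,1]$, the sum over one class exceeds $s/20$ with probability at most

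$$
\exp\Big(\frac{s/40-s/20}{4rH}\Big)\le e^{-s^\alpha/160}.
$$

As $12rH\le s/4$, we obtain

$$
\mathbb P(Z_{\rm near}>s/2)\le5e^{-s^\alpha/160}+CRr\mu^{-1}e^{-\mu H}.
$$

This bound also holds when $N<4r$, because then $Z\le8rH<s/2$ unless some $U_z^{\rm aft}$ exceeds $H$.

Finally, Eqs. (10) and (12) bound the root mean square of $Z_{\rm near}$ by $CR/\mu$. The Cauchy–Schwarz inequality proves the lemma for large $C_\alpha$. ∎

*Proof of Theorem 1.* The dose was bounded above. If $Z>s$ and $Z_{\rm near}\le s/2$, then $Z\le2Z_{\rm far}$. Lemmas 3 and 4 therefore give, for $s\ge s_0$,

$$
\mathbb E[Z;Z>s]\le\mathbb E[Z_{\rm near};Z_{\rm near}>s/2]+2\,\mathbb EZ_{\rm far}\le C\chi\,s^{-2+4\alpha}.
$$

For smaller $s$, the left side is at most $\mathbb EZ=1$. This proves the tail bound. Taking $\alpha=\frac18$,

$$
S_{\max}\le\mathbb EZ^2=\int_0^\infty\mathbb E[Z;Z>s]\,ds\le s_0+C\chi s_0^{-1/2}\le\frac{C}{(\kappa\gamma\mu)^{16}}, \tag{14}
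$$

which implies Eq. (3). ∎

***Role of the dose –*** The lower bound rests on the fact that the controller must pay for each avalanche it starts.

*Proof of Theorem 2.* A cell breaks when the force $F+Lu+h$ exceeds its threshold $-\eta$. Given the history, the threshold of an occupied cell has its original law, conditioned on being at least the largest force it has withstood. An avalanche starts only when the drive or an excitation raises the force on an occupied cell past its threshold.

Fix $\lambda\in(0,1)$. Call a cell *exceptional* if its threshold is in the top fraction $\lambda$ of the distribution. Suppose the original probability of withstanding the largest force so far is at least $\lambda$. Then an increment $a$ breaks the cell with conditional probability at most $\rho a/\lambda$. Otherwise, the cell is exceptional.

We now count per unit swept area.

* There are at most two cells, and so at most $2\lambda$ exceptional ones.
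* In time $dt$, the drive adds $Nc\,dt$ to the forces on occupied cells, while the front sweeps an area $N(c/k)\,dt$. The drive thus supplies total increments $k$.
* The excitations supply total increments at most $2\varepsilon$, since cells have length at least $\frac12$.

The mean number of avalanches per unit area therefore satisfies

$$
\frac1{\langle S\rangle}\le2\lambda+\frac{\rho(k+2\varepsilon)}{\lambda}.
$$

This also holds for $\lambda\ge1$, since $S\ge\frac12$. Choosing $\lambda^2=\rho(k+2\varepsilon)/2$ and using $\langle S^2\rangle\ge\langle S\rangle^2$ proves Eq. (4). ∎

***Concluding discussion –*** We have shown that local weakening can make the avalanche cutoff of a crack front independent of the sample width and of the loading machine, at any positive dose. For comparison, Ref. [7] found its optimum at $\mathcal A/(\mathcal T\sqrt{\mathcal P})\approx6$, where $\mathcal A$, $\mathcal T$ and $\mathcal P\in[1,10]$ are the amplitude, period and depth of the excitations. If $\mathcal A$ is read as the area integral of the weakening, the dose there is $\mathcal Ak/(\mathcal TNc)\approx0.6\sqrt{\mathcal P}$, comparable to the disorder itself. Neither a dose of that size nor the fivefold gain is a fundamental limit. Our protocol differs from theirs in two ways: the weakening extends to a common marker, and the excitations are timed by the load.

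The theorems concern quasi-static driving and bounded disorder, and the lower bound is proved only for traps. The constants are not optimized. For small $\varepsilon$ the required front length is very large, so Eq. (3) gives no numerical prediction at the size $N=1024$ simulated in Ref. [7].

A gap also remains in the dependence on dose. For traps and $k\to0$, the best achievable cutoff lies between order $\varepsilon^{-1/2}$ and $e^{C/\varepsilon^3}$. The exponential comes only from the logarithm in Lemma 1, since Eq. (14) holds whenever Eq. (9) does. Scaling theory predicts $\mathbb E|Y_0|\le C\mu^{-\zeta}$, with the measured roughness exponent $\zeta\approx0.39$ [17]. Under that hypothesis, which we do not prove, one may take $\mu\propto\varepsilon^{3/(1-\zeta)}$, and Eq. (14) becomes a power of $1/\varepsilon$.

The proof uses only Eq. (1) and the stated assumptions on the disorder. It therefore also applies to contact lines and magnetic walls when they are described by the same equation.
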